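\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}\newcommand{\fv}{\mathfrak v}
\newcommand{\C}{\mathbb C}\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}\newcommand{\cE}{\mathcal E}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Covariants and dual nilpotent orbits]{Covariants in the exterior algebra of a simple Lie algebra and nilpotent orbits of its Langlands dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exterior algebra, covariants, transgression, Langlands duality.}
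\subjclass[2020]{17B20, 17B56, 17B08}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. We study all the isotypic components of $\bigwedge\g^*$ as modules over the invariants. A primitive invariant $P$ determines a nilpotent element of the Langlands dual Lie algebra, whose Dynkin characteristic is a dominant weight $\lambda_P$ of $\g$. We prove that $\lambda_P$ is the least highest weight in the cohomology of multiplication by $P$. It follows that the components of highest weight at most $\lambda$ are all free over the exterior algebra of a space $\cE$ of primitive invariants if and only if no nonzero $P\in\cE$ has $\lambda_P\le\lambda$. The proof is uniform in the type and extends to the truncated current algebras $\g[z]/z^n$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $\g$ is a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\h$, Weyl group $W$, root lattice $Q\subset\h^*$ and coroot lattice $Q^\vee\subset\h$. We choose positive roots and write $\rho$ for their half sum, $\theta$ for the highest root, $\le$ for the dominance order and $V_\lambda$ for the irreducible module of highest weight $\lambda$.

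The algebra $\Gamma=(\bigwedge\g^*)^\g$ is the exterior algebra of the space $\cP$ of primitive invariants. This space has a basis $P_1,\dots,P_r$ with $\deg P_i=2m_i+1$, where $m_1\le\dots\le m_r$ are the exponents. The rest of $\bigwedge\g^*$ is described by the $\Gamma$-modules of covariants
$$A_\lambda=\Big(\bigwedge\g^*\otimes V_\lambda\Big)^\g,\qquad \lambda\in Q\ \text{dominant}.$$
For the symmetric algebra and for the Clifford algebra, Kostant proved that all modules of covariants are free over the invariants \cite{K63}, \cite{K97}. For the exterior algebra this is false, and the problem is to find how much of it remains true.

De Concini, Papi and Procesi \cite{DPP} proved that $A_\theta$ is free over $\bigwedge(P_1,\dots,P_{r-1})$, which explains Bazlov's formula \cite{B} for its Poincar\'e polynomial. They asked what happens for other representations. With M\"oseneder Frajria they obtained the same conclusion for the little adjoint module and for the $sl_N$-module $S^N\C^N$ and its dual, and they showed that it fails in general \cite{DMPP}. Analogues for reflection groups are in \cite{DP}, \cite{RS}. For small $\lambda$ the Poincar\'e polynomial of $A_\lambda$ is given by a conjecture of Reeder \cite{R}, whose verification was completed in \cite{DT}. For arbitrary $\lambda$, the only result of this kind that we know concerns the cubic invariant: multiplication by $P_1$ is exact on $A_\lambda$ unless $\lambda=2\rho$, by an identity for the Casimir operator (see \cite{Hi}).

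We give a sharp criterion which applies to all weights and all primitive invariants. It is expressed in terms of the Langlands dual Lie algebra $\g^\vee$.

\subsection{Description of the results}
Let $J$ be the space of invariant polynomials on $\g$ without constant term, and let $X\in\bigwedge^1\g^*\otimes\g$ be the identity of $\g$. Writing $p'$ for the differential of $p$, the transgression
$$p\longmapsto P=p'(\tfrac12[X,X])(X)$$
identifies $J/J^2$ with $\cP$ \cite{Car}.

The Cartan subalgebra of $\g^\vee$ is $\h^*$, so $\h\subset\g^{\vee*}$. Let $p^\vee$ be the invariant polynomial on $\g^{\vee*}$ which agrees with $p$ on $\h$. Fix a regular nilpotent element $e\in\g^{\vee*}$ and set
$$x(p)=dp^\vee(e)\in\g^\vee.$$
This identifies $J/J^2$ with the centralizer of $e$, which is abelian and consists of nilpotent elements \cite{K63}. Thus each $P\in\cP$ determines a nilpotent element $x_P\in\g^\vee$. We let $\lambda_P$ be its \emph{Dynkin characteristic}, the dominant element of $\h^*$ conjugate to the neutral element of an $sl_2$-triple through $x_P$. It lies in $Q$.

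We say that $P$ is \emph{exact} on $A_\lambda$ if the kernel and the image of multiplication by $P$ coincide.

\begin{theorem}\label{main}
Let $P\in\cP$, not necessarily homogeneous. Then $P$ is exact on $A_\lambda$ whenever $\lambda\not\ge\lambda_P$, and it is not exact on $A_{\lambda_P}$.
\end{theorem}

\begin{theorem}\label{free}
Let $\lambda\in Q$ be dominant and let $\cE$ be a subspace of $\cP$. The following are equivalent.
\begin{enumerate}
\item $A_\sigma$ is free over $\bigwedge\cE$ for every dominant $\sigma\le\lambda$.
\item No nonzero $P\in\cE$ satisfies $\lambda_P\le\lambda$.
\end{enumerate}
If $\cE$ is graded, it suffices to test homogeneous $P$ in {\rm(2)}.
\end{theorem}

In the graded case, the Poincar\'e polynomial of $A_\lambda$ is then that of $\bigwedge\cE$ times a polynomial with nonnegative coefficients.

The weight $\lambda_{P_1}$ is $2\rho$ and $\lambda_{P_r}$ is the short dominant root. The result on the cubic invariant and the freeness theorem of \cite{DPP} sit at these two ends of the scale. The weights in between are computed in \S\ref{classical} and in the Appendix. Here is the outcome for matrices.

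\begin{corollary}\label{slN}
Let $\g=sl_N$ and $1\le m<N$. Split $N$ into $m$ parts which differ by at most one. For each part $k$ list the numbers $k-1,k-3,\dots,1-k$, and arrange all of them in decreasing order to form a weight $\lambda^{(m)}$. The modules $A_\sigma$, $\sigma\le\lambda$, are all free over $\bigwedge(\operatorname{tr}X^3,\dots,\operatorname{tr}X^{2m+1})$ if and only if $\lambda\not\ge\lambda^{(m)}$.

In particular, for $\lambda=(\lambda_1,\dots,\lambda_N)$ with $\sum\lambda_i=0$, this holds as soon as $m\,(1+\min(\lambda_1,-\lambda_N))<N$.
\end{corollary}

Theorem \ref{main} is the case $n=2$ of a statement about $\g[z]/z^n$. Let $n\ge2$ and $\fv=z\g[z]/z^n\g[z]$. Write the identity of $\fv$ as $X(z)=\sum_{j=1}^{n-1}z^jX_j$, with $X_j\in\fv^*\otimes\g$. Let $F$ be the polynomial part of $\frac12z^{-n}[X(z),X(z)]$, and let $\Res$ denote the coefficient of $z^{-1}$. Given
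\begin{equation}\label{p}
p=\sum_{j=1}^{n-1}z^{-j}p_j\quad(p_j\in J),\qquad\text{set}\qquad P=\Res\,p'(F)(\partial_zX(z)).
\end{equation}
This is an odd invariant cocycle of $\fv$. Such cocycles correspond to the generators in the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{FGT}. Let $H(\lambda)$ be the cohomology of $(\bigwedge\fv^*\otimes V_\lambda)^\g$ for the differential $d+P$, where $d$ is the Koszul differential of $\fv$.

On the dual side, let $G^\vee$ be the simply connected group of $\g^\vee$. The Cartan decomposition defines a dominant weight $\lambda_p\in Q$ by
\begin{equation}\label{cartan}
g_p:=\exp\Big(\sum_j z^{-j}x(p_j)\Big)\in G^\vee[[z]]\,z^{\lambda_p}\,G^\vee[[z]].
\end{equation}

\begin{theorem}\label{current}
{\rm(1)} If $H(\lambda)\ne0$, then $\lambda\ge\lambda_p$.\quad {\rm(2)} $H(\lambda_p)\neq0$.
\end{theorem}

For $n=2$ we have $d=0$. Moreover $\lambda_p=\lambda_P$, because $\left(\begin{smallmatrix}1&1/z\\0&1\end{smallmatrix}\right)$ has elementary divisors $z,z^{-1}$. So Theorem \ref{main} follows.

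For the proof we extend scalars to $\C((t))$. The parahoric subalgebras of the loop algebra in the variable $t+z$ then give lattices in $\g[z]/z^n$. Comparing them, we obtain affine divided difference operators on the tensor product of $H(\lambda)$ with the coinvariant algebra of $W$. The order of the poles of their products is estimated in two ways. The weights of $V_\lambda$ give $\lambda$, and the cohomology of the affine Grassmannian gives $\lambda_p$.

The operators are a specialization of those of Kostant and Kumar \cite{KK}, and the second estimate rests on work of Ginzburg \cite{G1}, \cite{G2} and of Yun and Zhu \cite{YZ}. The strategy was suggested by the duality between Wilson and 't Hooft operators \cite{KW} and by its conjectural classical limit \cite{BFM}, but neither is used. The dual principal nilpotent also occurs, in another role, in Kostant's Clifford algebra conjecture \cite{Jo}, \cite{AM}.

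Section \ref{con} proves part (1) of Theorem \ref{current} and Section \ref{sharp} proves part (2). The freeness statements are deduced in Section \ref{final}.

\section{The main construction}\label{con}
\subsection{Setup}
We fix $n$ and $p$ as in \eqref{p}. Complexes with a twisted differential, such as $d+P$, are graded by parity. The derivatives $p'$ and $p''$ are taken in the variable of $\g$, and are extended to elements with coefficients in a graded commutative algebra.

Let $\Omega$ be a graded commutative differential algebra. We call $a\in(\Omega^1\otimes\g)[[z]]$ \emph{admissible} if its curvature is divisible by $z^n$, and we then write
$$da+\tfrac12[a,a]=z^nF_a,\qquad \nabla_a=d+[a,\cdot\,].$$
Any $a'=a+z^nb$ is again admissible. For $k\in(\Omega^0\otimes\g)[[z]]$ put $Y_{a,k}=\partial_za-\nabla_ak$ and
\begin{gather*}
E(a,k)=\Res\,p'(F_a)(Y_{a,k}),\qquad \psi(a,k)=-\Res\,p'(F_a)(k),\\
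\tau(a,a';k)=\Res\int_0^1p''\big((1-\varepsilon)F_a+\varepsilon F_{a'}\big)(b,Y_{a,k})\,d\varepsilon .
\end{gather*}
The following identities are of the usual Chern--Weil type.

\begin{lemma}\label{CW}\
\begin{enumerate}
\item $dE(a,k)=0$ and $d\psi(a,k)=E(a,k)-E(a,0)$.
\item $d\tau(a,a';k)=E(a',k)-E(a,k)$.
\item If $\gamma\in z(\Omega^0\otimes\h)[[z]]$, then $a^\gamma=\exp(\ad\gamma)a-d\gamma$ is admissible, $F_{a^\gamma}=\exp(\ad\gamma)F_a$, and $E(a^\gamma,0)=E(a,\partial_z\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pole of $p$ has order at most $n-1$, so we may compute the arguments of $p'$ and $p''$ modulo $z^{n-1}$. We have $\nabla_aF_a=0$ and
$$\nabla_aY_{a,k}=\partial_z(z^nF_a)-z^n[F_a,k]\equiv0.$$
By invariance, $d$ is computed by applying $\nabla_a$ to the arguments. This gives (1).

Next, $F_{a'}\equiv F_a+\nabla_ab$, $Y_{a',k}\equiv Y_{a,k}$ and $\nabla_a^2\equiv0$. Hence $d$ of the integrand of $\tau$ has the same residue as the derivative in $\varepsilon$ of $p'(F_a+\varepsilon\nabla_ab)(Y_{a,k})$. This gives (2).

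Part (3) follows from the gauge covariance of curvature and from $\partial_za^\gamma=\exp(\ad\gamma)Y_{a,\partial_z\gamma}$.
\end{proof}

\subsection{The operators $D_i$}
Let $R=\C[[t]]$, $K=\C((t))$ and
$$u=t+z\in K[[z]].$$
Subscripts $R$ and $K$ denote extension of scalars. Let $S=\C[\h]$, and let $\cH=S/(S^W_+)$ be the coinvariant algebra. Set
$$\hat p=\Res(p/u)=-\sum_j(-t)^{-j}p_j\in J_K .$$
For $\kappa\in\h$, let $\hat p_\kappa\in S_K$ be the derivative of $\hat p|_\h$ in the direction $\kappa$. It has no constant term.

The affine Weyl group $\widehat W=Q^\vee\rtimes W$ acts on $\h_{\mathbb R}$ and on affine functions. A bar denotes the linear part of an affine map or function. The simple affine roots are $\alpha_0=1-\theta,\alpha_1,\dots,\alpha_r$, with reflections $s_i$. For each $i$ choose a point $\kappa_i$ of the closed fundamental alcove at which $\alpha_i$ is the only simple affine root to vanish.

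Let $\partial_if=(f-\bar s_if)/\bar\alpha_i$. On formal power series on $\h$ with coefficients in $K$, define
\begin{equation}\label{D}
D_i=\exp(\hat p_{\kappa_i})\circ\partial_i\circ\exp(-\hat p_{\kappa_i}),\qquad i=0,\dots,r.
\end{equation}
The formula $v*f=\exp(\hat p_{v(0)})\,\bar vf$ defines an action of $\widehat W$. Since $s_i(0)=\kappa_i-\bar s_i\kappa_i$, we have
\begin{equation}\label{D2}
D_if=(f-s_i*f)/\bar\alpha_i .
\end{equation}
The $D_i$ are $S^W$-linear, so they act on $\cH_K$. For a word $\bi=(i_1,\dots,i_l)$ put $D_\bi=D_{i_1}\cdots D_{i_l}$. Its \emph{pole order} is the infimum of the integers $m$ with $t^mD_\bi\cH_R\subset\cH_R$.

For dominant $\mu\in Q^\vee$, let $\widehat W_\mu$ be the set of $v$ such that $v(0)$ lies in the convex hull of $W\mu$. It is a lower ideal for the Bruhat order.

\begin{proposition}\label{poles}
The largest pole order of $D_\bi$, as $\bi$ runs over the reduced words of the elements of $\widehat W_\mu$, is $\lambda_p(\mu)$.
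\end{proposition}

We postpone the proof to \S\ref{satake}, and first show how the $D_i$ arise from $H(\lambda)$.

\subsection{Lattices}
From now on $\fa=\g\otimes K[z]/z^n$, and $\Omega=\bigwedge_K\fa^*$ is its cochain algebra. The identity of $\fa$, written as a polynomial $c=\sum_{j=0}^{n-1}z^jX_j$, is admissible by the Maurer--Cartan equation. We have $F_c=F$, hence
$$P=E(c,0).$$
A \emph{lift} is a form congruent to $c$ modulo $z^n$. We write $\iota_y$ for contraction and $\mathcal L_y=d\iota_y+\iota_yd$. A cochain is \emph{horizontal} for a subalgebra if it is killed by its contractions, and \emph{basic} if it is also invariant.

Let $\kappa$ lie in the closed fundamental alcove. Grade $\g[u,u^{-1}]$ by giving $u^m\g_\alpha$ the \emph{$\kappa$-degree} $\alpha(\kappa)+m$, where $\g_0=\h$. Let $\fp_\kappa$, $\fp_\kappa^+$, $\fl_\kappa$ and $\mathfrak m_\kappa$ be the parts of degree $\ge0$, $>0$, $=0$ and in $[0,n)$, respectively. Thus $\fp_\kappa$ is a parahoric subalgebra, with reductive part $\fl_\kappa$. Division by the monic polynomial $z^n=(u-t)^n$ gives
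\begin{equation}\label{div}
R\otimes\fp_\kappa=(R\otimes\mathfrak m_\kappa)\oplus z^n(R\otimes\fp_\kappa).
\end{equation}
Since $u$ is a unit of $K[z]/z^n$, the Lie algebra
$$\fa_\kappa=(R\otimes\fp_\kappa)/z^n(R\otimes\fp_\kappa)$$
is an $R$-lattice in $\fa$. It contains $\fl_\kappa$, and $\fa_\kappa/t\fa_\kappa=\fp_\kappa/u^n\fp_\kappa$. Put $\Omega_\kappa=\bigwedge_R\fa_\kappa^*\subset\Omega$.

The isomorphism $\fa_\kappa\to R\otimes\mathfrak m_\kappa$ given by \eqref{div} is a lift $c_\kappa\in\Omega^1_\kappa\otimes\fp_\kappa$. It is $\fl_\kappa$-equivariant, and $\iota_yc_\kappa=y$ for $y\in\fl_\kappa$. For $\kappa=0$ it equals $c$.

For $\kappa$ in the open alcove these objects do not depend on $\kappa$, and we give them the subscript $I$, for Iwahori. Then $\fl_I=\h$, and for every $\kappa$ we have $\fp_I\subset\fp_\kappa$ and $\Omega_\kappa\subset\Omega_I$. As $\fp_{\kappa_i}/\fp_I$ is a line killed by $u$, we have $\fa_{\kappa_i}/\fa_I\cong R/t^n$. Therefore
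\begin{equation}\label{index}
t^n\Omega_I\subset\Omega_{\kappa_i}.
\end{equation}

By \eqref{div}, $F_{c_\kappa}\in\Omega_\kappa\otimes\fp_\kappa$. Let $\vartheta$ and $\omega$ be the images of $c_I$ and $F_{c_I}$ under $\fp_I\to\fp_I/\fp_I^+=\h$. This map sends $z$ to $-t$, so
\begin{equation}\label{omega}
\omega=(-t)^{-n}d\vartheta\in\Omega^2_I\otimes\h,\qquad \iota_y\vartheta=y\quad(y\in\h).
\end{equation}
In particular $\omega$ is closed and $\h$-basic.

\subsection{The elements $P_\kappa$ and $\eta_\kappa$}
The cocycle $P$ lies in $\Omega_I$, but need not lie in $\Omega_\kappa$. We correct it by setting
\begin{align*}
P_\kappa&=E(c_\kappa,\kappa/u),\\
\eta_\kappa&=\tau(c,c_I;0)+\big(\psi(c_I,\kappa/u)+\hat p_\kappa(\omega)\big)+\tau(c_I,c_\kappa;\kappa/u).
\end{align*}
The closed term $\hat p_\kappa(\omega)$ is there to make $\eta_\kappa$ integral. It is the source of the exponentials in \eqref{D}.

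\begin{lemma}\label{integral}
$P_\kappa$ is an $\fl_\kappa$-basic cocycle of $\Omega_\kappa$, $\eta_\kappa$ is an $\h$-basic element of $\Omega_I$, and $d\eta_\kappa=P_\kappa-P$.
\end{lemma}
\begin{proof}
The differentials are given by Lemma \ref{CW}.

For $y\in\fl_\kappa$ we have $z^n\iota_yF_{c_\kappa}=\mathcal L_yc_\kappa+[y,c_\kappa]=0$ and
$$\iota_yY_{c_\kappa,\kappa/u}=\partial_zy+u^{-1}[\kappa,y]=0.$$
So $P_\kappa$ is horizontal and, being closed, basic. The same computation for $y\in\h$ applies to all three lifts $c,c_I,c_\kappa$, whose differences are $\h$-horizontal. Hence $\eta_\kappa$ is $\h$-basic.

For integrality we use the following remark. An invariant multilinear form on $\g$, evaluated on homogeneous elements of total $\kappa$-degree $m$, gives a multiple of $u^m$, and gives zero unless $m$ is an integer. So its value lies in $\C[u]$ if $m>-1$, and in $u\C[u]$ if $m>0$. Note also that $\Res z^{-j}\C[u]\subset R$.

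The operator $\partial_z+u^{-1}\ad\kappa$ acts as $m/u$ in $\kappa$-degree $m$, so it maps $\fp_\kappa$ into $u^{-1}\fp^+_\kappa$. Thus $Y_{c_\kappa,\kappa/u}$ has $\kappa$-degrees $>-1$, and $P_\kappa\in\Omega_\kappa$.

The forms $c_I$, $F_{c_I}$, $F_{c_\kappa}$ and, by \eqref{div}, $z^{-n}(c_\kappa-c_I)$ all lie in $\Omega_I\otimes\fp_\kappa$. The same argument then gives $\tau(c_I,c_\kappa;\kappa/u)\in\Omega_I$. Applied to the point $0$, it gives $\tau(c,c_I;0)\in\Omega_I$.

The remaining term is
$$-\Res\,u^{-1}\big(p'(F_{c_I})(\kappa)-p'(\omega)(\kappa)\big).$$
Since $F_{c_I}-\omega\in\Omega_I\otimes\fp_I^+$, the remark, used at a point of the open alcove, shows that it lies in $\Omega_I$.
\end{proof}

Let $V$ be a finite dimensional $\g$-module. Then $\fa$ acts on $V_K$ through $z\mapsto0$, so that $u$ acts as $t$. If $v\in V$ has weight $\xi$, we say that $t^mv$ has \emph{affine weight} $\xi+m$. A \emph{$\kappa$-lattice} is a $\fp_\kappa$-stable $R$-lattice in $V_K$ generated by affine weight vectors.

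Let $M$ be $V_K$, a $\kappa$-lattice, or a quotient of two $\kappa$-lattices. We consider the relative cochain complexes
$$C_\kappa(M)=\big((\Omega_\kappa\otimes_RM)_{\fl_\kappa\text{-basic}},\,d+P_\kappa\big),\qquad
C_I(M)=\big((\Omega_I\otimes_RM)_{\h\text{-basic}},\,d+P\big),$$
with cohomology $H_\kappa(M)$ and $H_I(M)$. The second is also defined for $I$-lattices and their quotients. Both complexes are exact functors of $M$, by complete reducibility. The element $\eta_\kappa$ is even and nilpotent. By Lemma \ref{integral}, multiplication by its exponential is a map of complexes
$$j_\kappa=\exp(\eta_\kappa):C_\kappa(M)\longrightarrow C_I(M).$$

\begin{lemma}\label{generic}
Let $V=V_\lambda$.
\begin{enumerate}
\item The map $f\otimes\phi\mapsto f(\omega)\phi$ induces an isomorphism $\cH_K\otimes H(\lambda)\cong H_I(V_K)$.
\item For every $\phi\in H(\lambda)$, the class $\exp(\hat p_\kappa)\otimes\phi$ lies in the image of $j_\kappa$.
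\end{enumerate}
\end{lemma}
\begin{proof}
(1) Up to extension of scalars, $C_I(V_K)$ is the cochain complex of the pair $(\g,\h)$ with coefficients in the complex of $\g$-modules $(\bigwedge\fv^*\otimes V,d+P)$. The nontrivial isotypic components have no $(\g,\h)$-cohomology. So the cohomology is $H^*(\g,\h)_K\otimes H(\lambda)$.

By Borel's theorem, $f\mapsto f(d\vartheta_0)$ identifies $\cH$ with $H^*(\g,\h)$, where $\vartheta_0$ is the $\h$-component of $X_0$. Since $\vartheta-\vartheta_0$ is $\h$-basic, the claim follows from \eqref{omega}.

(2) Represent $\phi$ by a cocycle, and work in $\Omega[s,ds]$. Put $\gamma=s\kappa\log(1+z/t)$ and $k=\partial_z\gamma=s\kappa/u$. Let $\tilde c$ be the truncation of $c^\gamma$ to degree $<n$ in $z$.

As $\tilde c$ is admissible, the substitution $c\mapsto\tilde c$ is a map of differential algebras $\Omega\to\Omega[s,ds]$, and it fixes $X_0$. Hence $\phi(\tilde c)$ is killed by $d+E(\tilde c,0)$. The form $a=\tilde c^{\,-\gamma}$ is a lift, and $E(\tilde c,0)=E(a,k)$ by Lemma \ref{CW}(3).

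Let $a'=c+s(c_I-c)$, $a''=c+s(c_\kappa-c)$ and
$$\zeta=\tau(c,a';0)+\psi(a',k)+\tau(a',a'';k)+\tau(a'',a;k).$$
Then $d\zeta=E(a,k)-P$. So $\exp(\zeta)\phi(\tilde c)$ is a cocycle of $C_I(V_K)[s,ds]$, and its values at $s=0$ and $s=1$ are cohomologous. The first is $\phi$. The second is $\exp(\eta_\kappa-\hat p_\kappa(\omega))\,\phi_\kappa$, where
$$\phi_\kappa=\exp\big(\tau(c_\kappa,a;\kappa/u)\big)\,\phi(\tilde c)\qquad\text{at }s=1.$$

The element $\phi_\kappa$ is killed by $d+P_\kappa$. So it lies in $C_\kappa(V_K)$ provided that it is $\fl_\kappa$-horizontal. Let $s=1$ and $y\in\fl_\kappa$. Then $\exp(\ad\gamma)y=(u/t)^{\ad\kappa}y$ does not depend on $z$, and so it equals $\iota_y\tilde c$. Thus the coefficients of $z,\dots,z^{n-1}$ in $\tilde c$ are horizontal. It follows that $\phi(\tilde c)$, $F_{\tilde c}$ and $F_a$ are horizontal. Also $\iota_ya=y=\iota_yc_\kappa$. Together with the proof of Lemma \ref{integral}, this shows that all the arguments in $\tau(c_\kappa,a;\kappa/u)$ are horizontal.
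\end{proof}

\subsection{The maps $\pi_i$}
We write $j_i$ for $j_{\kappa_i}$.

\begin{lemma}\label{push}
There are maps of complexes $\pi_i:C_I(M)\to C_{\kappa_i}(M)$, natural in $M$, such that
\begin{equation}\label{pi}
\pi_ij_i\phi=0,\qquad \pi_i\big(\bar\alpha_i(\omega)\,j_i\phi\big)=2\phi .
\end{equation}
For $V=V_\lambda$, the map $j_i\pi_i$ acts on $H_I(V_K)=\cH_K\otimes H(\lambda)$ as $D_i\otimes1$.
\end{lemma}
\begin{proof}
Let $\fl=\fl_{\kappa_i}=\h\oplus\C y_+\oplus\C y_-$, where $y_\pm$ has affine weight $\pm\alpha_i$ and $[y_+,y_-]=\bar\alpha_i^\vee$. Let $\Av$ be the projection onto $\fl$-invariants. For $M=V_K$ set
$$\pi_i=(-t)^n\Av\circ\,\iota_{y_+}\iota_{y_-}\circ\exp(-\eta_{\kappa_i}).$$
Its values are $\fl$-basic. On $\h$-basic elements we have
$$[d+P_{\kappa_i},\iota_{y_+}\iota_{y_-}]=\mathcal L_{y_+}\iota_{y_-}-\mathcal L_{y_-}\iota_{y_+},$$
and the right hand side is killed by $\Av$. So $\pi_i$ is a map of complexes. By \eqref{index} it maps $C_I(\Lambda)$ into $C_{\kappa_i}(\Lambda)$ for every $\kappa_i$-lattice $\Lambda$, and hence it passes to quotients. The formulas \eqref{pi} follow from $\iota_{y_+}\iota_{y_-}d\vartheta=\vartheta([y_+,y_-])=\bar\alpha_i^\vee$.

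Write $f\in S_K$ as $f_0+\bar\alpha_if_1$, with $f_0,f_1$ invariant under $\bar s_i$. Then $\partial_if=2f_1$. The polynomials $f_0,f_1$ extend to invariant polynomials on $\fl$. The Chern--Weil homomorphism is independent of the connection and compatible with restriction from $\fl$ to $\h$ \cite{Car}. Hence $f_0(\omega)$ and $f_1(\omega)$ are cohomologous, among $\h$-basic elements of $\Omega$, to $\fl$-basic cocycles $\tilde f_0$ and $\tilde f_1$.

By Lemma \ref{generic}(2), the class $\exp(\hat p_{\kappa_i})f\otimes\phi$ is represented by
$$j_i(\tilde f_0\phi_{\kappa_i})+\bar\alpha_i(\omega)\,j_i(\tilde f_1\phi_{\kappa_i}).$$
By \eqref{pi}, $j_i\pi_i$ sends it to $\exp(\hat p_{\kappa_i})\,2f_1\otimes\phi$. This agrees with \eqref{D}.
\end{proof}

\subsection{Proof of Theorem \ref{current}(1)}
Let $V=V_\lambda$ with $H(\lambda)\ne0$. For an $I$-lattice $\Lambda$, let $\overline H(\Lambda)$ be the image of $H_I(\Lambda)$ in $\cH_K\otimes H(\lambda)$. It is an $R$-lattice, it increases with $\Lambda$, and $\overline H(t\Lambda)=t\overline H(\Lambda)$. By Lemma \ref{push} it is stable under $D_i$ when $\Lambda$ is a $\kappa_i$-lattice.

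Let $\bi$ be a reduced word of $v\in\widehat W_\mu$. We obtain
$$D_\bi\overline H(V_R)\subset\overline H(\Lambda_\bi),\qquad \Lambda_\bi=U(\fp_{\kappa_{i_1}})\cdots U(\fp_{\kappa_{i_l}})V_R .$$
For an $I$-lattice $\Lambda$ we have $U(\fp_{\kappa_i})\Lambda=\sum_ky_-^k\Lambda$. Since $\Lambda$ is stable under $y_+$, the theory of $sl_2$ shows that the affine weights of this sum lie in the convex hull of those of $\Lambda$ and their images under $s_i$.

So the affine weights of $\Lambda_\bi$ lie in the convex hull of the functions $w(\xi+m)$, where $w\le v$, $m\ge0$ and $\xi$ is a weight of $V$. The constant term of such a function is $m-(\bar w\xi)(w(0))$, which is at least $-\lambda(\mu)$. Therefore
$$D_\bi\overline H(V_R)\subset t^{-\lambda(\mu)}\,\overline H(V_R).$$

The lattices $\overline H(V_R)$ and $\cH_R\otimes H(\lambda)$ are commensurable. So Proposition \ref{poles} gives $\lambda_p(\mu)\le\lambda(\mu)+C$, with $C$ independent of $\mu$. Replacing $\mu$ by its multiples, we get $\lambda_p(\mu)\le\lambda(\mu)$ for all dominant $\mu\in Q^\vee$. Since $\lambda,\lambda_p\in Q$, this means that $\lambda_p\le\lambda$.\qed

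\subsection{Proof of Proposition \ref{poles}}\label{satake}
Let $G$ be the simply connected group of $\g$, $T$ its maximal torus and $Gr$ its affine Grassmannian. We use the Iwahori subgroup attached to the negative roots, so that the $T$-fixed point of $Gr$ given by $v\in\widehat W$ is the cocharacter $v(0)$. The spherical Schubert variety $Z_\mu$ is the union of the cells given by $\widehat W_\mu$.

Let $V^\vee_\mu$ be the irreducible $\g^\vee$-module of highest weight $\mu$. Identify $\g^\vee$ with $\g^{\vee*}$, and $\h^*$ with $\h$, by an invariant form. We need two known facts.
\begin{itemize}
\item[(a)] The map $H^*(Z_\mu)\to IH^*(Z_\mu)$ is injective \cite{G2}.
\item[(b)] There is an isomorphism of $S$-modules $IH_T^*(Z_\mu)\cong S\otimes V_\mu^\vee$ with the following property. A suitable multiple of the equivariant Chern class of the determinant bundle restricts to $(\nu,\cdot)$ at each fixed point $\nu$, and acts at $y\in\h$ as $e+y$. Here $e$ is a regular nilpotent element in a Borel subalgebra containing $\h^*$ \cite[Lemma 2.2 and \S5]{YZ}.
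\end{itemize}
Regular nilpotent elements are conjugate, so we may use this $e$ to define $x$.

For $f\in J$, let $\tilde x(f)\in H^*_G(Z_\mu)$ be the integral over $\mathbb P^1$ of the characteristic class $f$ of the universal bundle on $\mathbb P^1\times Z_\mu$. With a suitable orientation, its restriction to the fixed point $\nu$ is the derivative $f_\nu$ of $f|_\h$ along $\nu$.

We recall why this class acts at $y$ as $df^\vee(e+y)$ (cf.\ \cite{G1}). For generic $y$, localization splits $V_\mu^\vee$ into summands indexed by the fixed points, and $\tilde x(f)$ acts on them by the scalars $f_\nu(y)$. By (b), these summands are the eigenspaces of $e+y$. Write $e+y=\mathrm{Ad}(b)y$ with $b\in G^\vee$. The eigenspaces are the images under $b$ of the weight spaces, so $df^\vee(e+y)=\mathrm{Ad}(b)df^\vee(y)$ acts on them by the same scalars. The two operators thus agree for all $y$. At $y=0$ we find that $\tilde x(f)$ acts on $IH^*(Z_\mu)$ as $x(f)$.

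Consequently the class
$$\chi=\exp\tilde x(\hat p)\in H^*(Z_\mu)_K$$
acts on $V_\mu^\vee$ as $g_p^{-1}$, evaluated at $z=-t$. By \eqref{cartan}, this operator has a pole of order exactly $\lambda_p(\mu)$. By (a), so does $\chi$.

Let $\bi$ be a reduced word of $v\in\widehat W_\mu$. Let $Y_\bi$ be its Bott--Samelson variety, which maps to $Z_\mu$. The fixed points of $Y_\bi$ are indexed by $\epsilon\in\{0,1\}^l$. Writing $v_j=s_{i_1}^{\epsilon_1}\cdots s_{i_j}^{\epsilon_j}$, the tangent weights at $\epsilon$ are the $\bar v_j\bar\alpha_{i_j}$, up to a common sign. For $f\in S$, let $f^\sharp\in H_T^*(Y_\bi)$ be the class pulled back from the affine flag variety whose restriction at $\epsilon$ is $\bar v_lf$. Expanding \eqref{D2} and applying the localization formula, we get
\begin{equation}\label{BS}
D_\bi f=\sum_\epsilon\frac{v_l*f}{\prod_j\bar v_j\bar\alpha_{i_j}}=\pm\int_{Y_\bi}\exp(\tilde x(\hat p))\,f^\sharp .
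\end{equation}

As $Z_\mu$ has no odd cohomology, $H^*_G(Z_\mu)/(S_+^W)=H^*(Z_\mu)$. So modulo $(S^W_+)$ the right hand side of \eqref{BS} depends only on $\chi$ and $f$, and linearly on each. Hence $D_\bi$ has pole order at most $\lambda_p(\mu)$ on $\cH_K$.

Conversely, Schubert classes form a basis of $H_*(Z_\mu)$. So the integral of $\chi$ over some Schubert variety in $Z_\mu$ has a pole of order $\lambda_p(\mu)$. Choose $Y_\bi$ birational to this variety. By \eqref{BS}, that integral is, up to sign, the component of degree zero of $D_\bi1$.\qed

\section{Proof of Theorem \ref{current}(2)}\label{sharp}
First we note that $H(2(n-1)\rho)\ne0$. Choose a basis of $\fv^*$ of weight vectors which are homogeneous in $z$, and let $\Pi$ be the product of those of positive weight. The space of weight $2(n-1)\rho$ in $\bigwedge\fv^*$ consists of highest weight vectors. It is spanned by the products of $\Pi$ with basis vectors of weight zero.

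We have $d\Pi=0$, because $d\Pi$ is divisible by $\Pi$ and the differential of a basis vector does not involve that vector. Every monomial of $P$, or of the differential of a basis vector of weight zero, has weight zero and a factor of nonzero weight. So it has a factor of positive weight, and kills $\Pi$. Thus $d+P$ vanishes on this weight space.

We may therefore choose $\lambda$ \emph{minimal} among the dominant weights with $H(\lambda)\ne0$. We must prove that $\lambda=\lambda_p$. We do so by showing that, for $V=V_\lambda$, the pole bound of Section \ref{con} is attained.

\subsection{Reduction modulo $t$}
Let $\Delta_\kappa^+\subset\h^*$ be the set of weights of $\mathfrak n_\kappa=\fl_\kappa\cap\fp_I^+$. Let $\rho_\kappa$ be their half sum and $W_\kappa$ the Weyl group of $\fl_\kappa$. Write $L_\sigma$ for the irreducible $\fl_\kappa$-module of highest weight $\sigma\in Q$, on which $t$ and $\fp_\kappa^+$ act by zero.

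This module is a quotient of two $\kappa$-lattices. To see this, take an irreducible $\g$-module with extremal weight $\sigma$, generate a $\kappa$-lattice by the extremal vector, and divide by its part of higher $\kappa$-degree. For $\kappa=0$ we have $H_0(L_\sigma)=H(\sigma)$. In the Iwahori case we write $\C_\xi$ for the line of weight $\xi$, and we put
$$M_\xi=H_I(\C_\xi).$$

\begin{lemma}\label{bott}
For each $\kappa$, the complex $C_I(\C_\xi)$ has a finite filtration whose quotients are indexed by the subsets $\Sigma\subset\Delta_\kappa^+$. Let $\langle\Sigma\rangle$ be the sum of the elements of $\Sigma$. The cohomology of the quotient indexed by $\Sigma$ is $H_\kappa(L_\sigma)$ if
\begin{equation}\label{link}
\xi+\langle\Sigma\rangle-\rho_\kappa\in W_\kappa(\sigma+\rho_\kappa)
\end{equation}
for an $\fl_\kappa$-dominant weight $\sigma$, and is zero if there is no such $\sigma$.

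The quotient indexed by $\emptyset$ is a subcomplex. If $\xi$ is the lowest weight of $L_\sigma$, the resulting map $H_\kappa(L_\sigma)\to M_\xi$ is induced by $j_\kappa$ and the projection $L_\sigma\to\C_\xi$.
\end{lemma}
\begin{proof}
Conjugating by $\exp(\eta_\kappa)$, we may use the differential $d+P_\kappa$. The underlying space is that of the relative cochains of $(\fp_I/u^n\fp_I,\h)$.

The ideal $\mathfrak k=u^n\fp_\kappa/u^n\fp_I$ is abelian, and the weights of $\mathfrak k^*$ are the elements of $\Delta_\kappa^+$. The quotient by $\mathfrak k$ is the solvable Lie algebra
$$\mathfrak q=(\h\oplus\mathfrak n_\kappa)\ltimes\fv_\kappa,\qquad\fv_\kappa=\fp_\kappa^+/u^n\fp_\kappa .$$
By Lemma \ref{integral}, $P_\kappa$ reduces modulo $t$ to an $\fl_\kappa$-invariant cocycle of $\fv_\kappa$.

Filter the complex by the number of factors from $\mathfrak k^*$, and then filter $\bigwedge\mathfrak k^*$ by $\mathfrak q$-submodules with one dimensional quotients. The resulting quotient complexes are
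$$C^*(\mathfrak n_\kappa;N\otimes\C_{\xi+\langle\Sigma\rangle})^\h,\qquad N=\Big(\bigwedge\fv_\kappa^*,\,d+P_\kappa\Big).$$
As a complex of $\fl_\kappa$-modules, $N$ is the direct sum of its cohomology and a contractible complex. The multiplicity space of $L_\sigma^*$ in this cohomology is $H_\kappa(L_\sigma)$.

By Kostant's theorem \cite{K61}, the weights of $H^*(\mathfrak n_\kappa;L_\sigma^*)$ are the $-w(\sigma+\rho_\kappa)-\rho_\kappa$ with $w\in W_\kappa$, each with multiplicity one. This gives \eqref{link}. In the situation of the last assertion, the contributing class is the highest weight vector of $L_\sigma^*$, which is the projection $L_\sigma\to\C_\xi$.
\end{proof}

From now on lattices are taken in $V_K$, where $V=V_\lambda$. Let $W_\lambda$ be the stabilizer of $\lambda$, and put $\delta=|W_\lambda|\dim H(\lambda)>0$.

\begin{proposition}\label{flat}\
\begin{enumerate}
\item Let $\xi$ be a weight of $V$. Then $\dim M_\xi=\delta$ if $\xi\in W\lambda$, and $M_\xi=0$ otherwise.
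\item $H_I(\Lambda)=\overline H(\Lambda)$ for every $I$-lattice $\Lambda$.
\item For $I$-lattices, $\overline H(\Lambda\cap\Lambda')=\overline H(\Lambda)\cap\overline H(\Lambda')$. If $\Lambda'\subset\Lambda$, then $H_I(\Lambda/\Lambda')=\overline H(\Lambda)/\overline H(\Lambda')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{bott} with $\kappa=0$. Since $\langle\Sigma\rangle-\rho$ is a weight of $V_\rho$, condition \eqref{link} gives
$$\sigma+\rho=w\xi+w(\langle\Sigma\rangle-\rho)\le\lambda+\rho$$
for some $w\in W$. By minimality, only $\sigma=\lambda$ contributes. This forces $w\xi=\lambda$ and $w(\langle\Sigma\rangle-\rho)=\rho$, and the last equation determines $\Sigma$ from $w$. So $M_\xi=0$ unless $\xi\in W\lambda$, in which case $\dim M_\xi\le\delta$.

The module $\Lambda/t\Lambda$ is filtered by the lines $\C_\xi$, where $\xi$ runs over the weights of $V$ with multiplicity. Hence
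$$\dim H_I(\Lambda/t\Lambda)\le\sum_{\xi\in W\lambda}\dim M_\xi\le|W|\dim H(\lambda)=\dim_KH_I(V_K).$$
On the other hand $C_I(\Lambda)$ is a complex of free $R$-modules of finite rank. So the left hand side is at least the right hand side, with equality only if $H_I(\Lambda)$ has no torsion. This proves (1) and (2).

By (2), inclusions of lattices induce injections in cohomology. Then (3) follows from the long exact sequences of $\Lambda\cap\Lambda'\to\Lambda\oplus\Lambda'\to\Lambda+\Lambda'$ and of $\Lambda'\to\Lambda\to\Lambda/\Lambda'$.
\end{proof}

\subsection{Leading terms}
Let $\nu$ be an affine weight of $V_K$ with $\bar\nu\in W\lambda$. Let $\Lambda_\nu$ be the $I$-lattice generated by a nonzero vector of affine weight $\nu$. Let $\Lambda_\nu^+$ be the sublattice generated by the vectors of the other affine weights. Then $\Lambda_\nu/\Lambda_\nu^+=\C_{\bar\nu}$. By Proposition \ref{flat}, the set
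$$B_\nu=\overline H(\Lambda_\nu)\setminus\overline H(\Lambda_\nu^+)$$
is not empty.

\begin{lemma}\label{lead}
If $\bar\nu(\bar\alpha_i^\vee)>0$, then $D_iB_\nu\subset B_{s_i\nu}$.
\end{lemma}
\begin{proof}
Put $\kappa=\kappa_i$ and $\xi=\bar s_i\bar\nu$. The generator of $\Lambda_{s_i\nu}$ is killed by $y_-$. So $\Lambda_{s_i\nu}$ is a $\kappa$-lattice, and it contains $\Lambda_\nu$. Its quotient by the part of $\kappa$-degree greater than $\nu(\kappa)$ is $L=L_{\bar\nu}$. We get maps
$$\C_{\bar\nu}=\Lambda_\nu/\Lambda_\nu^+\hookrightarrow L\twoheadrightarrow\Lambda_{s_i\nu}/\Lambda^+_{s_i\nu}=\C_\xi .$$
The other weights of $L$ are weights of $V$ shorter than $\lambda$. So Proposition \ref{flat} gives an exact sequence
$$0\longrightarrow M_{\bar\nu}\longrightarrow H_I(L)\overset{\mathrm{pr}}{\longrightarrow}M_\xi\longrightarrow0.$$
By Lemma \ref{push}, it is enough to show that $\mathrm{pr}\circ j_i\circ\pi_i$ is injective on $M_{\bar\nu}$.

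We first claim that $\mathrm{pr}\circ j_i:H_\kappa(L)\to M_\xi$ is an isomorphism. By Lemma \ref{bott}, we need the quotient indexed by $\{\bar\alpha_i\}$ to be acyclic. Its cohomology is zero if $\bar\nu(\bar\alpha_i^\vee)=1$. Otherwise it is $H_\kappa(L')$, where $L'=L_{\bar\nu-\bar\alpha_i}$. All weights of $L'$ are weights of $V$ shorter than $\lambda$, so $H_I(L')=0$. By \eqref{pi}, $\pi_i$ is surjective in cohomology. Hence $H_\kappa(L')=0$, and the claim is proved.

It follows that $\dim H_\kappa(L)=\delta$ and that $j_i$ is injective on $H_\kappa(L)$. We have $\dim H_I(L)=2\delta$, the map $\pi_i$ is surjective, and $\pi_ij_i=0$. So the kernel of $\pi_i$ is the image of $j_i$. By the claim, this image meets $M_{\bar\nu}=\ker\mathrm{pr}$ in zero. Thus $\pi_i$ is injective on $M_{\bar\nu}$, and so is $\mathrm{pr}\circ j_i\circ\pi_i$.
\end{proof}

\subsection{Conclusion of the proof}
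We know from part (1) that $\lambda_p\le\lambda$, so we may assume $\lambda\ne0$. Let $\mu\in Q^\vee$ be a positive multiple of $\lambda$ under the Killing form. Let $v$ be the translation by $\mu$, and $\bi$ a reduced word of $v$.

The affine roots $\beta_j=s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}$ are positive, while $v\beta_j=\beta_j-\bar\beta_j(\mu)$ is negative. Hence $\bar\beta_j(\mu)>0$, that is, $\lambda(\bar\beta_j^\vee)>0$. This is the hypothesis of Lemma \ref{lead} for $i=i_j$ and $\nu=s_{i_{j+1}}\cdots s_{i_l}\lambda$. Therefore
$$D_\bi B_\lambda\subset B_{v\lambda},\qquad v\lambda=\lambda-\lambda(\mu).$$
Now $\Lambda_\lambda\subset V_R$ and $\Lambda_{v\lambda}\cap t^{1-\lambda(\mu)}V_R\subset\Lambda_{v\lambda}^+$. By Proposition \ref{flat}(3),
$$D_\bi\overline H(V_R)\not\subset t^{1-\lambda(\mu)}\,\overline H(V_R).$$
As before, Proposition \ref{poles} gives $\lambda(\mu)\le\lambda_p(\mu)+C$, with $C$ independent of $\mu$. Letting $\mu$ grow, we obtain $(\lambda-\lambda_p,\lambda)\le0$.

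Since $\lambda\ge\lambda_p$ and $\lambda_p$ is dominant, we also have $(\lambda-\lambda_p,\lambda_p)\ge0$. Subtracting gives $(\lambda-\lambda_p,\lambda-\lambda_p)\le0$. So $\lambda=\lambda_p$.\qed

\section{Freeness and final remarks}\label{final}
\subsection{Proof of Theorem \ref{free}}
A finite dimensional $\bigwedge\cE$-module $M$ is free if and only if every nonzero $P\in\cE$ is exact on it \cite[\S3]{AAH}. We recall the reason for the nontrivial implication. The hypothesis makes the complex of sheaves $M\otimes\mathcal O(\bullet)$ on $\mathbb P(\cE)$ exact. Its global sections compute $\mathrm{Ext}_{\bigwedge\cE}(\C,M)$, which therefore vanishes in high degrees by Serre's theorem. Since $\bigwedge\cE$ is local and self-injective, $M$ is free.

The equivalence of (1) and (2) now follows from Theorem \ref{main}.

For the last assertion, note that $\lambda_P(\mu)$ is the largest $k$ such that $x_P^k\ne0$ on $V^\vee_\mu$. Hence
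\begin{equation}\label{closure}
x_{P'}\in\overline{G^\vee x_P}\quad\Longrightarrow\quad\lambda_{P'}\le\lambda_P .
\end{equation}
The grading of $\cP$ corresponds to the principal grading of the centralizer of $e$, and nilpotent orbits are stable under dilations. So \eqref{closure} applies when $P'$ is the lowest homogeneous component of $P$.\qed

\subsection{Classical groups}\label{classical}
If $\g$ has type $A_r$, $B_r$ or $C_r$, then $\g^\vee$ acts on $\C^N$ with $N=r+1$, $2r$ or $2r+1$, respectively. The element $e$ is a single Jordan block, and $x_{P_i}$ is a nonzero multiple of $e^{m_i}$. The matrix $e^m$ has $m$ Jordan blocks, whose sizes differ by at most one.

So $\lambda_{P_i}$ is the sequence $\lambda^{(m_i)}$ of Corollary \ref{slN}, cut to its first $r$ entries in types $B$ and $C$. Adding higher powers of $e$ does not change the Jordan type of $e^m$. By \eqref{closure} it follows that $\lambda_{P_1}>\dots>\lambda_{P_r}$.

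In these three types, then, the modules $A_\sigma$ with $\sigma\le\lambda$ are all free over $\bigwedge(P_1,\dots,P_i)$ exactly when $\lambda\not\ge\lambda_{P_i}$. The extreme entries of $\lambda^{(m)}$ are $\pm(\lceil N/m\rceil-1)$, and Corollary \ref{slN} follows.

In type $D_r$ the blocks of $e$ have sizes $2r-1$ and $1$. For the invariants given by traces one applies the same rule with $N=2r-1$. The differential of the Pfaffian at $e$ has Jordan type $(3,1^{2r-3})$, and gives the weight $(2,0,\dots,0)$.

\subsection{Final remarks}
The freeness of $A_\theta$ and of the little adjoint covariants over $\bigwedge(P_1,\dots,P_{r-1})$ is contained in Theorem \ref{free}. In the simply laced case, $0\ne\lambda_P\le\theta$ means that $x_P$ lies in the minimal orbit. The element $\exp(e)$ fixes only one point of the projectivization of this orbit, so $P$ is a multiple of $P_r$. In the other cases one reads from \S\ref{classical} and Table 1 that $\lambda_{P_i}\not\le\theta$ for $i<r$.

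The cohomology of $\operatorname{tr}X^{2m+1}$ on $\bigwedge gl_N^*$ is the space of supersymmetric ground states of a fermionic matrix model, computed for small $N$ in \cite{Ti}. Theorem \ref{main} shows that for all $N>m\ge1$ its least highest weight is $\lambda^{(m)}$.

Our results do not decide whether $P$ is exact on an individual $A_\lambda$ with $\lambda>\lambda_P$. This can happen. For $N\ge4$ the highest weight of $S^N\C^N$ is greater than $\lambda_{P_{r-1}}$, and yet its covariants are free over $\bigwedge(P_1,\dots,P_{r-1})$ by \cite{DMPP}. This is why Theorem \ref{free} is stated for all the weights below $\lambda$.

\section{Appendix}
We compute $\lambda_{P_i}$ for the exceptional types. Take $e$ to be the sum of the simple root vectors of $\g^\vee$. Then $x_{P_i}$ is a combination of root vectors of height $m=m_i$. The difference of two such roots is not a root. So those which occur form a base of a subsystem, and $x_{P_i}$ is a regular nilpotent element of the corresponding subalgebra. It remains to see which roots occur. Let $h$ be the Coxeter number.

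\begin{lemma}
If $m$ is prime to $h$, all roots of height $m$ occur in $x_{P_i}$.
\end{lemma}
\begin{proof}
We use two results of \cite{K59}. If $e'$ is a lowest root vector, then $e+e'$ is regular semisimple. Also, the regular elements of order $h$ of the adjoint group are all conjugate.

Let $f\in J$ be homogeneous with transgression $P_i$. Then $df^\vee(e+e')$ is the sum of $x_{P_i}$ and an element of height $m-h$. It commutes with $e+e'$, so it is semisimple, and it is not zero.

By the conjugacy statement, the set of roots of height congruent to $m$ modulo $h$ is $W$-conjugate to the set formed by the simple roots and the lowest root. A combination of the corresponding root vectors with one coefficient equal to zero is nilpotent. So no coefficient vanishes.
\end{proof}

Three cases are left, and in each the equation $[e,x_{P_i}]=0$ decides the matter. We number the simple roots as in \cite{Bou}.
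\begin{itemize}
\item For $E_6$ and $m=8$, both roots occur.
\item For $E_6$ and $m=4$, all occur except $\alpha_2+\alpha_3+\alpha_4+\alpha_5$.
\item For $E_7$ and $m=9$, the three roots which involve $\alpha_7$ occur, and the fourth does not.
\end{itemize}

The lists of roots in \cite{Bou} now give Table 1. The $\varpi_j$ are the fundamental weights of $\g$, and a tilde marks short roots of $\g^\vee$. We omit $m=1$, for which the weight is $2\rho$.

\begin{center}\small
\begin{tabular}{cccc|cccc}
$\g$&$m_i$&type of $x_{P_i}$&$\lambda_{P_i}$&$\g$&$m_i$&type of $x_{P_i}$&$\lambda_{P_i}$\\\hline
$E_6$&4&$2A_2$&$2\varpi_1+2\varpi_6$&$E_8$&7&$A_4+A_2+A_1$&$\varpi_3+\varpi_6$\\
&5&$A_2+2A_1$&$\varpi_3+\varpi_5$&&11&$2A_2+2A_1$&$\varpi_5$\\
&7&$3A_1$&$\varpi_4$&&13&$A_2+3A_1$&$\varpi_3$\\
&8&$2A_1$&$\varpi_1+\varpi_6$&&17&$4A_1$&$\varpi_2$\\
&11&$A_1$&$\varpi_2$&&19&$3A_1$&$\varpi_7$\\
$E_7$&5&$A_3+A_2+A_1$&$2\varpi_5$&&23&$2A_1$&$\varpi_1$\\
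&7&$A_2+3A_1$&$2\varpi_2$&&29&$A_1$&$\varpi_8$\\
&9&$(3A_1)''$&$2\varpi_7$&$F_4$&5&$A_2+\tilde A_1$&$\varpi_2$\\
&11&$(3A_1)'$&$\varpi_3$&&7&$A_1+\tilde A_1$&$\varpi_3$\\
&13&$2A_1$&$\varpi_6$&&11&$A_1$&$\varpi_4$\\
&17&$A_1$&$\varpi_1$&$G_2$&5&$A_1$&$\varpi_1$
\end{tabular}

\medskip
Table 1: the weights $\lambda_{P_i}$ for the exceptional types.
\end{center}

\end{document}
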